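\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}

\title{Dimension-agnostic inference with second-order accuracy\\ and no loss of power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cross U-statistic of Kim and Ramdas has a standard Gaussian null limit however the dimension scales with the sample size $n$. For mean testing its calibration error is of order $n^{-1/2}$, and its power falls short of that of the full U-statistic by a $\sqrt2$ factor. We remove the factor and square the error at the same time. Our $p$-value is the fraction of sample splits on which a slightly perturbed cross U-statistic is negative. For every degenerate kernel, it is uniform up to an error of $\omega_n/n$ times a third-moment ratio, where $\omega_n\to\infty$ may grow as slowly as one likes. The bound involves neither the dimension nor the eigenvalues of the kernel. Under a Lindeberg condition alone, the $p$-value is valid and asymptotically equal to that of an oracle who calibrates the full U-statistic using the true eigenvalues. We prove that the rate $1/n$ cannot be improved, and that no $p$-value with the oracle's power satisfies the bound with $\omega_n$ bounded.

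\medskip
\noindent\emph{Keywords:} sample splitting; degenerate U-statistics; randomization tests; Berry--Esseen bounds; high-dimensional limits.
\end{abstract}

\section{Introduction}

Many tests are based on a U-statistic
\[
U_h=\frac{1}{n(n-1)}\sum_{1\le i\ne j\le n}h(X_i,X_j)
\]
whose kernel is degenerate under the null hypothesis. The null limit of $U_h$ is a weighted sum of chi-squared variables in fixed dimension, a Gaussian in some high-dimensional regimes, and a combination of the two in others. Kim and Ramdas~\cite{KR} call a $p$-value \emph{dimension-agnostic} if it is asymptotically valid, uniformly over the null class, whichever regime holds. They obtain one by averaging $h$ only across two halves of the sample and studentizing.

Their statistic is asymptotically Gaussian under a fourth-moment condition on the kernel \cite[Theorem 4.2]{KR}. For mean testing it satisfies a dimension-free Berry--Esseen bound of order $n^{-1/2}$ \cite[Theorem 2.3]{KR}. In high dimensions its signal-to-noise ratio is smaller than that of $U_h$ by a factor $\sqrt2$ \cite[Theorems 2.6 and 3.2]{KR}. They leave open whether this factor is necessary, and whether many splits can be combined with a provable gain in power. We study the following question, which concerns accuracy and power together.

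\begin{quote}
\emph{How accurately can a dimension-agnostic $p$-value be calibrated if it may give up no power at all, in any regime?}
\end{quote}

Our answer has four parts.

\begin{itemize}
\item[(A)] \textbf{No loss of power.} We combine the cross U-statistics from many splits into one $p$-value. It is asymptotically equal to the oracle $p$-value of $U_h$, whatever the eigenvalues of the kernel (Theorem~\ref{thm:power}).
\item[(B)] \textbf{Error of order $1/n$.} Under the moment assumption that gives the bound $CL/\sqrt n$ in \cite{KR}, the calibration error is at most $\omega_nL^2/n$. Here $\omega_n\to\infty$ is arbitrarily slow, and it can be a constant if an arbitrarily small fixed loss of power is accepted (Theorem~\ref{thm:meannull}). The result extends to every degenerate kernel with more than two moments (Theorem~\ref{thm:null}).
\item[(C)] \textbf{Weaker assumptions.} Validity needs only a Lindeberg condition. For a fixed kernel this means two moments instead of four.
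\item[(D)] \textbf{Optimality.} The rate $L^2/n$ cannot be improved, even in one dimension (Theorem~\ref{thm:lower}). The general bound is compatible with the oracle's power if and only if $\omega_n\to\infty$ (Theorem~\ref{thm:iff}).
\end{itemize}

\subsection{Some guiding intuition}

Flipping the signs of the observations in a set $A$ lowers $\sum_{i\neq j}X_i^\top X_j$ by four times the cross sum between $A$ and its complement. Counting the splits with a negative cross U-statistic is therefore a sign-flip test. Such a test is exact for symmetric data, so its error comes only from asymmetry.

To measure that error, attach to each observation an independent sign with mean $t$, and let $u(t)$ be the rejection probability minus the nominal level. Then $u(0)=0$, and $u(1)$ is the error we want to bound. A global change of sign leaves the test unchanged, so $u$ is even. Hence $u(1)$ is controlled by $u''$, which is a sum over \emph{pairs} of observations. This is why the Lyapunov ratio appears squared. A small Gaussian perturbation supplies the smoothness needed to bound each term, and no Edgeworth expansion or eigenvalue condition is required.

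\subsection{Related work}

Sign flips go back to Fisher, and the link with counting subsamples to Hartigan~\cite{Hartigan}. They were used for degenerate U-statistics by Dehling and Mikosch~\cite{DM}, and on a few approximately symmetric block statistics by Canay, Romano and Shaikh~\cite{CRS}.

The closest work to (A) is that of Wang and Xu~\cite{WX19} and Wang and Xu~\cite{WX22}. The first paper calibrates the U-statistic for a high-dimensional mean by sign flips, under a factor model. The second treats two-sample mean testing with arbitrary covariances under a fourth-moment condition, and obtains the oracle's local power. So the qualitative fact that randomization avoids the $\sqrt2$ factor for means is due to these authors. Our Theorem~\ref{thm:power} extends it to general kernels under a Lindeberg condition. Its proof combines Hoeffding's criterion~\cite{Hoeffding} with the replacement method for quadratic forms \cite{Rotar,WX22,Huang}. Our main contributions are (B) and (D), for which we know of no counterpart.

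Among methods with a Gaussian limit, the cross statistic was extended to two-sample testing in \cite{SKR}. Chatterjee and Ramdas~\cite{CR} and Li, Cai and Hu~\cite{LCH} replace sample splitting by a martingale. They assume four moments, and their row weights inflate the null variance by a factor of order $\log n$. Guo and Shah~\cite{GS} calibrate general aggregates of sample splits by subsampling.

The cancellation of the $n^{-1/2}$ term in two-sided problems is classical for smooth models of fixed dimension; see Hall~\cite{Hall}. Bentkus and G\"otze~\cite{BG} approximate the law of a degenerate U-statistic to order $1/n$. They need nine nonzero eigenvalues, their constants depend on these, and the approximating law is unknown to the statistician. For Hilbert norms, Chakraborty and Das~\cite{CD} recently obtained the rate $n^{-1/8}$ under four moments and a lower bound on the second eigenvalue, together with bootstrap versions. Our lower bounds refine the rare-outlier construction of Bahadur and Savage~\cite{BS}.

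\subsection{Paper outline and technical notation}

Section~\ref{sec:mean} introduces the $p$-value and treats mean testing. Section~\ref{sec:general} gives the results for general kernels, and Section~\ref{sec:conclusion} lists what remains open. All proofs are in the appendix.

The observations $X_1,\dots,X_n$ are i.i.d.\ copies of $X\sim P$, and the kernel $h$ is symmetric and measurable. Both may change with $n$. We write $\Phi$ for the standard normal distribution function, $z_\alpha=\Phi^{-1}(\alpha)$, and $|\cdot|$ for the Euclidean norm. The variables $Z,Z_1,Z_2,\dots$ are independent standard normal. The letters $C,c$ denote positive absolute constants that may change from line to line. The \emph{calibration error} of a $p$-value $p$ is
\[
\mathrm{err}_P(p)=\sup_{0\le\alpha\le1}|P(p\le\alpha)-\alpha|.
\]
This is also the Kolmogorov distance between the statistic $\Phi^{-1}(1-p)$ and $N(0,1)$, so a bound on it is a Berry--Esseen bound.

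\section{One-sample mean testing}\label{sec:mean}

Let $X\in\R^d$ have mean $\mu$ and covariance $\Sigma\ne0$, and consider testing $H_0:\mu=0$. The kernel is $h(x,y)=x^\top y$. We describe the construction for a general $h$, since Section~\ref{sec:general} uses it unchanged.

\subsection{A $p$-value from many sample splits}

Choose an integer $K\ge2$ and a number $\eta\in[0,1]$. We assume throughout that $m=\lfloor n/(K+1)\rfloor\ge4$. Take disjoint blocks $I_0,I_1,\dots,I_K$ of $m$ indices each, and discard the at most $K$ indices left over. Define
\[
\hat s^2=\binom m2^{-1}\sum_{i<j,\ i,j\in I_0}h^2(X_i,X_j),\qquad
G_{kl}=\frac1m\sum_{i\in I_k}\sum_{j\in I_l}h(X_i,X_j)\quad(1\le k\neq l\le K).
\]
Let $Z_{kl}=Z_{lk}$ be standard normal and let $\xi$ be uniform on $(0,1)$, all independent of each other and of the data. Each set $A\subseteq\{1,\dots,K\}$ determines a split, with perturbed cross statistic
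\[
T_A=\sum_{k\in A}\sum_{l\notin A}\big(G_{kl}+\eta\hat sZ_{kl}\big),
\]
where $l$ ranges over $\{1,\dots,K\}\setminus A$. Our $p$-value is
\begin{equation}\label{eq:p}
p_n=2^{-K}\big(\#\{A:T_A<0\}+\xi\,\#\{A:T_A=0\}\big).
\end{equation}
For $K\le\log_2n$ it takes $O(n^2)$ operations and kernel evaluations. For a general kernel this is the same order as one cross U-statistic.

\subsection{A dimension-agnostic null distribution}

The following is Assumption 2.2 of \cite{KR}, without their requirement that $X$ be continuous.

\begin{assumption}[Lyapunov ratio]\label{ass:L}
For every $u\in\R^d$, $\ \E|u^\top(X-\mu)|^3\le L\,(u^\top\Sigma u)^{3/2}$.
\end{assumption}

\begin{theorem}[Second-order uniform Berry--Esseen bound]\label{thm:meannull}
Suppose that $\mu=0$, $\eta>0$ and Assumption~\ref{ass:L} holds. Then, for every $d$ and $\Sigma$,
\[
\mathrm{err}_P(p_n)\le C\Big(\frac K\eta\Big)^6\frac{L^2}{n}.
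\]
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item \emph{Comparison with a single split.} For fixed $K$ and $\eta$, the bound is the square of the one in \cite{KR}. Their rate is exact for their statistic. To see this, take $d=1$, halves of even size, and $X$ equal to a Rademacher variable plus $tZ$. As $t\to0$, the law of their statistic develops an atom of mass of order $n^{-1/2}$ at zero, while $L$ stays bounded.
\item \emph{Choice of $K$ and $\eta$.} The power result below only needs $K\to\infty$ and $\eta\to0$. The factor $(K/\eta)^6$ can therefore diverge as slowly as we please.
\item \emph{Confidence sets.} Applying the test to $X_i-\mu_0$ for each $\mu_0$ gives a confidence set for $\mu$ whose coverage error obeys the same bound.
\end{itemize}
\end{remark}

\subsection{Asymptotic power analysis}

Let $\lambda_1,\lambda_2,\dots$ be the eigenvalues of $\Sigma$. Our benchmark is the oracle $p$-value
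\begin{equation}\label{eq:oracle}
p_n^*=1-H\big((n-1)U_h\big),\qquad H(x)=P(V\le x),\qquad V=\sum_r\lambda_r(Z_r^2-1).
\end{equation}
It uses the full U-statistic and the true eigenvalues.

\begin{theorem}[No loss of power]\label{thm:meanpower}
Suppose that Assumption~\ref{ass:L} holds with $L=o(\sqrt n)$, and that $K\to\infty$, $K/n\to0$ and $\eta\to0$. Then $\E|p_n-p_n^*|\to0$ for every sequence of $d$, $\mu$ and $\Sigma$. If also $\max_r\lambda_r^2=o(\tr(\Sigma^2))$, then for every $\alpha\in(0,1)$,
\[
P(p_n\le\alpha)=\Phi\bigg(z_\alpha+\frac{n|\mu|^2}{\sqrt{2\,\tr(\Sigma^2)}}\bigg)+o(1).
\]
\end{theorem}

The cross U-statistic has $2\sqrt{\tr(\Sigma^2)}$ in this denominator \cite[Theorem 2.6]{KR}, so the $\sqrt2$ factor has disappeared. The first assertion also covers fixed dimension and spiked covariances, where $U_h$ is not asymptotically Gaussian.

\subsection{Optimality of the rate}

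A test that ignores the data has no calibration error, so a lower bound needs an assumption on power. We ask only that the power function be strictly convex at the null.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $d=1$, $2<q\le3$ and $2\le L\le n^{q/2-1}$. Let $\phi$ be any test, possibly randomized, and let $\pi(\delta)$ be its rejection probability when $X\sim N(\delta/\sqrt n,1)$. Suppose that $\pi''(0)\ge\gamma$ for some $\gamma\in(0,1]$. Then for every $\alpha$ there is a distribution $P$ with a density, with $\E X=0$ and $\E|X|^q\le L(\E X^2)^{q/2}$, such that
\[
|\E_P\phi-\alpha|\ge c\,\gamma^5L^2n^{2-q}.
\]
\end{theorem}

For $q=3$ this matches Theorem~\ref{thm:meannull} in both $n$ and $L$. The condition on $\pi$ is mild. Every test satisfies $|\pi'''|\le3$, by (I5) in the appendix, and hence
\begin{equation}\label{eq:curv}
\big|\pi''(0)-\delta^{-2}\{\pi(\delta)-2\pi(0)+\pi(-\delta)\}\big|\le|\delta|.
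\end{equation}
The oracle's limiting power $P(|Z+\delta|>z_{1-\alpha/2})$ has a positive second derivative at zero. So the condition holds, with $\gamma$ depending only on $\alpha$, for any test whose local power is close enough to the oracle's.

\section{General results for degenerate U-statistics}\label{sec:general}

Let $\E h^2(X_1,X_2)<\infty$, and write the Hoeffding decomposition as
\[
h(x,y)=\theta+h_1(x)+h_1(y)+h_2(x,y),
\]
where $\E h_1(X)=0$ and $\E h_2(x,X)=0$. The null hypothesis is that $h=h_2$. Put
\[
\sigma^2=\E h_2^2(X_1,X_2),\qquad g^2(x)=\E h_2^2(x,X),
\]
and assume $\sigma>0$. We omit the arguments inside expectations. The oracle $p_n^*$ is again given by \eqref{eq:oracle}, where the $\lambda_r$ are now the eigenvalues of the integral operator of $h_2$ on $L^2(P)$. Thus $\sum_r\lambda_r^2=\sigma^2$. For $2<q\le3$, define the Lyapunov and Lindeberg ratios
\begin{align*}
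\beta_{n,q}&=n^{2-q}\bigg\{\Big(\frac{\E g^q}{\sigma^q}\Big)^2+\frac{\E|h_2|^q}{\sigma^q}\bigg\},\\
\ell_n&=\E\bigg[\frac{g^2}{\sigma^2}\min\Big\{1,\frac{g}{\sigma\sqrt n}\Big\}\bigg]+\E\bigg[\frac{h_2^2}{\sigma^2}\min\Big\{1,\frac{|h_2|}{\sigma n}\Big\}\bigg].
\end{align*}
The inequality $\min\{1,t\}\le t^{q-2}$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:compare}
\ell_n\le\beta_{n,q}^{1/2}+\beta_{n,q},\qquad
\beta_{n,3}\le\frac{\E g^4}{n\sigma^4}+\Big(\frac{\E h_2^4}{n^2\sigma^4}\Big)^{1/2}.
\end{equation}
The hypothesis of \cite[Theorem 4.2]{KR} is exactly that the last two terms tend to zero. It therefore implies $\beta_{n,3}\to0$, which implies $\ell_n\to0$. For fixed $h$ and $P$, dominated convergence gives $\ell_n\to0$ with no further moments.

\subsection{A second-order bound under the null}

\begin{theorem}[Calibration error]\label{thm:null}
Let $2<q\le3$ and $\eta>0$. Under the null hypothesis,
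\[
\mathrm{err}_P(p_n)\le C\Big(\frac K\eta\Big)^{2q}\beta_{n,q}.
\]
\end{theorem}

With $2+\delta$ moments the rate is thus $n^{-\delta}$, the square of the classical Berry--Esseen rate $n^{-\delta/2}$. In the setting of Theorem~\ref{thm:lower} we have $\beta_{n,q}\le2L^2n^{2-q}$, so the dependence on $\beta_{n,q}$ is sharp for every $q$.

\subsection{Equivalence with the oracle}

Under alternatives we assume that, for some $M\ge1$,
\begin{equation}\label{eq:S}
n\,\E h_1^2\le M\sigma(\sigma+n|\theta|).
\end{equation}
This holds under the null and under local alternatives with $n\E h_1^2=O(\sigma^2)$. Call $h$ \emph{positive semidefinite} if its integral operator on $L^2(P)$ is. For such kernels, \eqref{eq:S} always holds with $M=1$; see \eqref{eq:psd}. They include the mean, covariance and maximum mean discrepancy kernels studied in \cite{KR}.

\begin{theorem}[Oracle equivalence]\label{thm:power}
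For every $\varepsilon>0$ and $M\ge1$ there is a $\delta>0$ with the following property. If \eqref{eq:S} holds and
\[
\ell_n+\frac1K+\frac Kn+\eta\le\delta,
\]
then $\E|p_n-p_n^*|\le\varepsilon$. If in addition the null hypothesis holds, then $\mathrm{err}_P(p_n)\le\varepsilon$.
\end{theorem}

The theorem allows $\eta=0$, so the perturbation is needed only for the rate. It also shows that fixed values of $K$ and $\eta$ bring $p_n$ within any prescribed tolerance of the oracle.

\begin{corollary}[Asymptotic power]\label{cor:power}
Let $h$ be positive semidefinite, let $\ell_n+1/K+K/n+\eta\to0$, and fix $\alpha\in(0,1)$. If $n\theta/\sigma\to\infty$, then $P(p_n\le\alpha)\to1$. If $\max_r\lambda_r/\sigma\to0$, then
\[
P(p_n\le\alpha)=\Phi\Big(z_\alpha+\frac{n\theta}{\sqrt2\,\sigma}\Big)+o(1).
\]
\end{corollary}

\begin{remark}[Gaussian covariance testing]
Let $X\sim N(0,\Sigma)$ and $h(x,y)=\tr\{(xx^\top-I)(yy^\top-I)\}$. Then $h_2$ is a polynomial of degree four in Gaussian variables. Hypercontractivity gives $\E g^3\le\E|h_2|^3\le C\sigma^3$, so $\beta_{n,3}\le C/n$ for all $d$ and $\Sigma$. Here $\theta=\|\Sigma-I\|_F^2$, $\sigma^2=2\tr^2(\Sigma^2)+2\tr(\Sigma^4)$ and $\max_r\lambda_r=2\|\Sigma\|_{\rm op}^2$. When $\|\Sigma\|_{\rm op}^2=o(\tr(\Sigma^2))$, the power is therefore
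\[
\Phi\Big(z_\alpha+\frac{n\|\Sigma-I\|_F^2}{2\,\tr(\Sigma^2)}\Big)+o(1).
\]
The cross U-statistic has $2\sqrt2$ in place of $2$ \cite[Theorem 3.2]{KR}.
\end{remark}

\subsection{The exact price of full power}

One would like a bound $C\beta_{n,q}$ together with no loss of power. The next theorem shows that this is impossible for any method, and that every weaker bound is achievable.

Consider $p$-values $\tilde p_n$ computed from the kernel, the data and independent randomness. Call them \emph{efficient} if $\E|\tilde p_n-p_n^*|\to0$ along every sequence of problems with positive semidefinite kernels and $\ell_n\to0$.

\begin{theorem}[Sharp dichotomy]\label{thm:iff}
Fix $2<q\le3$ and a positive sequence $\omega_n$. There exist efficient $p$-values such that, for all large $n$,
\[
\mathrm{err}_P(\tilde p_n)\le\omega_n\,\beta_{n,q}\qquad\text{for every $(h,P)$ satisfying the null hypothesis}
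\]
if and only if $\omega_n\to\infty$. In that case \eqref{eq:p}, with suitable $K$ and $\eta$, has both properties. The necessity already holds for mean testing in $\R^2$.
\end{theorem}

\section{Conclusion}\label{sec:conclusion}

Dimension-agnostic inference for degenerate U-statistics need not cost any power. Combining many cross U-statistics recovers the oracle's power and reduces the calibration error from $n^{-1/2}$ to essentially $n^{-1}$, which is the best possible under three moments. Two questions remain.

\begin{itemize}
\item \emph{Smaller null classes.} The proof that $\omega_n$ must diverge uses levels close to one and distributions with a large constant $L$ in Assumption~\ref{ass:L}. We have not determined whether an efficient $p$-value can have error exactly $O(L^2/n)$ under that assumption, or $O(\beta_{n,3})$ at one fixed level.
\item \emph{Tuning and randomization.} We have not optimized the factor $(K/\eta)^{2q}$, and our results do not identify the best $K$ and $\eta$ at a given sample size. The rate in Theorem~\ref{thm:null} also relies on auxiliary randomness, and a deterministic version would be of interest.
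\end{itemize}

\appendix
\section{Proofs}

\subsection{Standard inequalities}

Let $\psi(t)=\min\{t^2,|t|^3\}$. We use the following facts.

\begin{itemize}
\item[(I1)] (Rosenthal and Burkholder \cite[Theorem 21.1]{Burkholder}.) Let $f=\psi$, or $f(t)=|t|^q$ with $2<q\le3$. For independent centered $D_j$,
\[
\E f\Big(\sum D_j\Big)\le C\Big\{f\Big(\big(\textstyle\sum\E D_j^2\big)^{1/2}\Big)+\sum\E f(D_j)\Big\}.
\]
\item[(I2)] (von Bahr and Esseen \cite{vBE}.) For martingale differences $D_j$ and $1\le r\le2$, $\ \E|\sum D_j|^r\le2\sum\E|D_j|^r$.
\item[(I3)] (Hoffmann-J{\o}rgensen; see \cite[Theorem 6.20]{LT}.) For independent $Y_t$ in a separable Banach space and $2\le r\le6$,
\[
\E\Big\|\sum Y_t\Big\|^r\le C\Big\{\Big(\E\Big\|\sum Y_t\Big\|\Big)^r+\E\max_t\|Y_t\|^r\Big\}.
\]
The case of uncentered $Y_t$ follows from the centered case by the triangle inequality.
\item[(I4)] (Carbery and Wright \cite{CW}.) If $Q\neq0$ is a polynomial of degree at most two in Gaussian variables, then $P\{|Q|\le t(\E Q^2)^{1/2}\}\le C\sqrt t$.
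\item[(I5)] Let $W$ be a standard Gaussian vector, $|f|\le1$, and $F(x)=\E f(x+W)$. Then
\[
|D^jF(x)[v_1,\dots,v_j]|\le\sqrt{j!}\,|v_1|\cdots|v_j|.
\]
Indeed, differentiating the Gaussian density multiplies it by a Hermite polynomial whose second moment is at most $j!\prod|v_i|^2$.
\end{itemize}

We also rewrite \eqref{eq:p} in terms of signs. For an array $y=(y_{kl})_{k<l}\in\R^{\binom K2}$ and $\epsilon\in\{\pm1\}^K$, put
\[
\epsilon\cdot y=(\epsilon_k\epsilon_ly_{kl})_{k<l},\qquad Q_\epsilon(y)=\sum_{k<l}\epsilon_k\epsilon_ly_{kl}.
\]
With $\epsilon$ uniform, and $+$ denoting the vector of ones, define
\[
p(y,\xi)=P_\epsilon\{Q_\epsilon(y)>Q_+(y)\}+\xi\,P_\epsilon\{Q_\epsilon(y)=Q_+(y)\}.
\]
Let $G=(G_{kl})_{k<l}$ and $W=(Z_{kl})_{k<l}$. At $y=G+\eta\hat sW$ we have $Q_+-Q_\epsilon=2T_A$ with $A=\{k:\epsilon_k=-1\}$. Hence $p_n=p(G+\eta\hat sW,\xi)$.

For fixed $y$ and uniform $\epsilon$, the variable $p(\epsilon\cdot y,\xi)$ is the randomized probability integral transform of $-Q_\epsilon(y)$. It is therefore exactly uniform on $(0,1)$.

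Multiplying $h$ by a positive constant changes neither $p_n$ nor $p_n^*$. In the proofs of Theorems~\ref{thm:null} and~\ref{thm:power} and Corollary~\ref{cor:power} we take $\sigma=1$. We put $N=Km$, label the indices in $I_1\cup\dots\cup I_K$ as $1,\dots,N$, and let $k(i)$ be the block containing $i$.

\subsection{Proof of Theorems~\ref{thm:meannull} and~\ref{thm:meanpower}}

These are special cases of the general results. Let $Y=X-\mu$, and let $e_r$ be the unit eigenvectors of $\Sigma$. Then $h_2(x,y)=(x-\mu)^\top(y-\mu)$, $\theta=|\mu|^2$, $\sigma^2=\tr(\Sigma^2)$ and $g^2(X)=\sum_r\lambda_r(e_r^\top Y)^2$. Minkowski's inequality in $L^{3/2}$ and Assumption~\ref{ass:L} give
\[
(\E g^3)^{2/3}\le\sum_r\lambda_r\cdot L^{2/3}\lambda_r=L^{2/3}\sigma^2.
\]
Conditioning on one observation gives $\E|h_2|^3\le L\,\E g^3\le L^2\sigma^3$. Thus $\beta_{n,3}\le2L^2/n$, and $\ell_n\to0$ by \eqref{eq:compare} when $L=o(\sqrt n)$. The kernel is positive semidefinite. Now apply Theorem~\ref{thm:null}, Theorem~\ref{thm:power} and Corollary~\ref{cor:power}. \qed

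\subsection{Proof of Theorem~\ref{thm:null}}

The following lemma bounds the effect of two signs at once.

\begin{lemma}\label{lem:pair}
Let $F$ be a function on a Euclidean space whose derivatives of orders $0$ to $6$ are bounded, as multilinear forms, by an absolute constant. Let $Y,Y'$ be independent. Let $a=a(Y)$, $a'=a'(Y')$ and $b=b(Y,Y')$ be vectors with finite $q$th moments, such that
\[
\E a=\E a'=0,\qquad \E[b\mid Y]=\E[b\mid Y']=0.
\]
For a fixed $x_0$, put
\[
\Delta=\frac14\sum_{s,s'=\pm1}ss'F(x_0+sa+s'a'+ss'b).
\]
Then
\begin{align}
|\E[\Delta\mid Y]|&\le C\,\E\big[|a'|^q+|b|^q\,\big|\,Y\big],\label{eq:one}\\
|\E\Delta|&\le C\big(\E|a|^q\,\E|a'|^q+\E|b|^q\big).\label{eq:two}
\end{align}
\end{lemma}

\begin{proof}
Suppose that the first and third derivatives of $f$ are bounded by $C_f$. Taylor's theorem gives
\[
\big|\tfrac12\{f(y)-f(-y)\}-Df(0)[y]\big|\le2C_f\min\{|y|,|y|^3\}\le2C_f|y|^q.
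\]
So for a centered random vector $y$,
\begin{equation}\label{eq:odd}
\big|\E\tfrac12\{f(y)-f(-y)\}\big|\le2C_f\,\E|y|^q.
\end{equation}
Applying this conditionally on $Y$, with $f=F(x_0+sa+\cdot)$ and $y=a'+sb$ for $s=\pm1$, proves \eqref{eq:one}.

For \eqref{eq:two}, put $x_{ss'}=x_0+sa+s'a'$ and
\[
M_0=\frac14\sum ss'F(x_{ss'}),\qquad M_1(a,a')=\frac14\sum DF(x_{ss'}),\qquad M_2=\frac14\sum ss'D^2F(x_{ss'}).
\]
Expanding in $b$ gives
\[
\big|\Delta-M_0-M_1(a,a')[b]-\tfrac12M_2[b,b]\ind\{|b|\le1\}\big|\le C\min\{|b|,|b|^3\}\le C|b|^q.
\]

Consider $f(y)=\frac12\E\{F(x_0+y+a')-F(x_0+y-a')\}$. By \eqref{eq:odd} applied to the derivatives of $F$, the first and third derivatives of $f$ are bounded by $C\E|a'|^q$. Since $\E M_0=\frac12\E\{f(a)-f(-a)\}$, a second use of \eqref{eq:odd} gives $|\E M_0|\le C\E|a|^q\,\E|a'|^q$.

Let $w=\min\{|a|,1\}\min\{|a'|,1\}$. The form $M_2$ is a first difference of $D^2F$ in each of the directions $a$ and $a'$, so $\|M_2\|\le Cw$. Both conditional means of $b$ vanish, so $\E M_1(a,a')[b]=\E\bar M_1[b]$, where
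\[
\bar M_1=M_1(a,a')-M_1(a,0)-M_1(0,a')+M_1(0,0).
\]
This is one quarter of the central second difference of $DF$ taken in each of the two directions, so $\|\bar M_1\|\le Cw^2$. Finally, considering the cases $|b|\le w$ and $|b|>w$ separately,
\[
w^2|b|+w|b|^2\ind\{|b|\le1\}\le2w^3+2\min\{|b|,|b|^3\}\le2|a|^q|a'|^q+2|b|^q.
\]
Taking expectations proves \eqref{eq:two}.
\end{proof}

We turn to the theorem. Here $h=h_2$. Put
\[
\beta_1=m^{1-q/2}\E g^q,\qquad\beta_2=m^{2-q}\E|h|^q,\qquad\bar\beta=\beta_1^2+\beta_2.
\]
Since $m\ge n/(3K)$, we have $\bar\beta\le(3K)^{q-2}\beta_{n,q}$. It is enough to prove
\begin{equation}\label{eq:goal}
\mathrm{err}_P(p_n)\le CK^{q+2}\eta^{-2q}\bar\beta.
\end{equation}
We may assume $\bar\beta\le1$, in which case $(\beta_1+\beta_2)^2\le2\bar\beta$.

\medskip
\noindent\textbf{$\bullet$ Step 1: the scale is rarely small.}
Take two disjoint subsets of $I_0$ of size $\lfloor m/2\rfloor$. Let $\hat s_1^2$ and $\hat s_2^2$ be the averages of $h^2$ over the pairs within each. They are independent, and $\hat s^2\ge\max\{\hat s_1^2,\hat s_2^2\}/10$. Write
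\[
h^2(x,y)=1+\{g^2(x)-1\}+\{g^2(y)-1\}+\chi(x,y).
\]
The kernel $\chi$ is degenerate, and $\E|\chi|^{q/2}\le C\E|h|^q$ by Jensen's inequality. Apply (I2) with exponent $q/2$, once to the linear part and twice to the degenerate part. This gives $\E|\hat s_1^2-1|^{q/2}\le C(\beta_1+\beta_2)$. By Markov's inequality,
\[
P(\hat s^2<1/20)\le P(\hat s_1^2<1/2)^2\le C\bar\beta.
\]
From now on we condition on the observations in $I_0$ and assume $\hat s^2\ge1/20$. Then $\rho=1/(\eta\hat s)$ is a constant, and $\rho\le5/\eta$.

\medskip
\noindent\textbf{$\bullet$ Step 2: interpolation.}
Fix $\alpha$ and let $F(x)=P\{p(x+W,\xi)\le\alpha\}-\alpha$. The function $p(\cdot,\xi)$ is scale invariant, so the quantity to be bounded is $\E F(\rho G)$. By (I5), $F$ satisfies the hypothesis of Lemma~\ref{lem:pair}. Moreover $\epsilon\cdot x+W$ has the same law as $\epsilon\cdot(x+W)$. The exact uniformity noted above therefore gives
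\begin{equation}\label{eq:exact}
\sum_{\epsilon\in\{\pm1\}^K}F(\epsilon\cdot x)=0\qquad\text{for every }x.
\end{equation}

We first set aside some extreme observations. Let
\[
\Lambda(y)=m^{1-q}\E|h(X,y)|^q,\qquad\cB=\{y:\Lambda(y)>1\},\qquad J=\prod_{t\le N}\ind\{X_t\notin\cB\}.
\]
Then $m\E\Lambda=\beta_2$. Hence $P(\cB)\le\beta_2/m$ and $P(J=0)\le K\beta_2$.

For $s\in\{\pm1\}^N$, let $G^s$ be the array $G$ computed with $s_is_jh(X_i,X_j)$ in place of $h(X_i,X_j)$. Put $\Psi(s)=\E[JF(\rho G^s)]$. Let $u(t)$ be the mean of $\Psi(s)$ when the $s_i$ are independent with mean $t$. Then $u$ is a polynomial, and
\begin{equation}\label{eq:trunc}
|\E F(\rho G)-u(1)|\le K\beta_2.
\end{equation}
Since $G^{-s}=G^s$, the polynomial $u$ is even. Replacing each $s_i$ by $\epsilon_{k(i)}s_i$ turns $G^s$ into $\epsilon\cdot G^s$ and preserves the uniform law of $s$. So \eqref{eq:exact} gives $u(0)=0$.

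The derivative $u''(t)$ is the sum, over $i\ne j$, of the means of $\partial_{ij}\Psi=\frac14\sum_{s_i,s_j}s_is_j\Psi(s)$. Consequently
\begin{equation}\label{eq:interp}
|u(1)|=\bigg|\int_0^1(1-t)u''(t)\,dt\bigg|\le N^2\max|\partial_{ij}\Psi|,
\end{equation}
where the maximum is over $i\ne j$ and over the remaining signs.

\medskip
\noindent\textbf{$\bullet$ Step 3: one pair of observations.}
Fix $i\ne j$ and the remaining signs. Let $\cR=(X_t)_{t\le N,\,t\ne i,j}$, and let $J'$ be the product defining $J$ with the factors $i$ and $j$ omitted. We can write
\[
\rho G^s=x_0+s_ia+s_ja'+s_is_jb,
\]
where the terms are as follows.
\begin{itemize}
\item The array $x_0$ depends only on $\cR$.
\item The array $a$ has at most $K-1$ nonzero entries. They equal $\rho m^{-1}\sum_{t\in I_l\setminus\{j\}}s_th(X_i,X_t)$, for $l\ne k(i)$. The array $a'$ is the same with $i$ and $j$ exchanged.
\item The array $b$ is zero if $k(i)=k(j)$. Otherwise its only nonzero entry is $\rho m^{-1}h(X_i,X_j)$.
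\end{itemize}
In particular $\E|b|^q\le\rho^q\beta_2/m^2$.

Because $h$ is degenerate, Lemma~\ref{lem:pair} applies conditionally on $\cR$. With $\Delta$ as in the lemma,
\[
\partial_{ij}\Psi=\E\big[J'\big(1-\ind\{X_i\in\cB\}-\ind\{X_j\in\cB\}+\ind\{X_i,X_j\in\cB\}\big)\Delta\big].
\]
Use \eqref{eq:two} for the first term, \eqref{eq:one} and its symmetric version for the next two, and $|\Delta|\le1$ for the last. Writing $\Gamma=\E[|a|^q\mid\cR]$ and $\Gamma'=\E[|a'|^q\mid\cR]$, we obtain
\begin{equation}\label{eq:pairbound}
|\partial_{ij}\Psi|\le C\big\{\E[J'\Gamma\Gamma']+\E|b|^q+P(\cB)\,\E[\Gamma+\Gamma']+P(\cB)^2\big\}.
\end{equation}

\medskip
\noindent\textbf{$\bullet$ Step 4: moments of $\Gamma$.}
Consider the independent random elements $Y_t=m^{1/q-1}s_th(\cdot,X_t)$ of $L^q(P)$. Their norms satisfy $\|Y_t\|^q=\Lambda(X_t)$. Put $S_l=\sum_{t\in I_l\setminus\{j\}}Y_t$. By H\"older's inequality,
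\[
\Gamma\le K^{q/2-1}\rho^qm^{-1}\sum_{l\ne k(i)}\|S_l\|^q.
\]
Applying (I1) to $S_l(x)$ for each $x$ and integrating gives $\E\|S_l\|^q\le C(\beta_1+\beta_2)$.

Let $\bar Y_t=Y_t\ind\{X_t\notin\cB\}$, and let $\bar S_l$ be the corresponding sum. Then $\bar S_l=S_l$ when $J'=1$. Since $\Lambda^{1/q}\le\Lambda$ on $\cB$ and $\|\bar Y_t\|\le1$,
\[
\E\|\bar S_l\|\le C(\beta_1+\beta_2)^{1/q}+\beta_2,\qquad
\E\max_{t\in I_l}\|\bar Y_t\|^{2q}\le m\E\Lambda=\beta_2.
\]
Now (I3) with exponent $2q$ gives $\E\|\bar S_l\|^{2q}\le C\bar\beta$. Therefore
\[
\E\Gamma\le CK^{q/2}\rho^qm^{-1}(\beta_1+\beta_2),\qquad
\E[J'\Gamma^2]\le CK^q\rho^{2q}m^{-2}\bar\beta,
\]
and the same bounds hold for $\Gamma'$.

Inserting these in \eqref{eq:pairbound} and using the Cauchy--Schwarz inequality yields
\[
|\partial_{ij}\Psi|\le CK^q\eta^{-2q}m^{-2}\bar\beta.
\]
Since $N=Km$, this bound, \eqref{eq:trunc}, \eqref{eq:interp} and Step 1 prove \eqref{eq:goal}. \qed

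\subsection{Proof of Theorem~\ref{thm:power}}

For $s\in\{\pm1\}^N$, put $S(s)=N^{-1}\sum_{i\ne j\le N}s_is_jh_2(X_i,X_j)$. Let $V'$ be an independent copy of the variable $V$ in \eqref{eq:oracle}. The next lemma holds for every $N\geq2$.

\begin{lemma}\label{lem:inv}
Let $f:\R^2\to\R$ have bounded derivatives of orders $0$ to $3$. Let $s,s'\in\{\pm1\}^N$ and $\varrho=N^{-1}\sum_is_is_i'$. Then
\[
|\E f(S(s),S(s'))-\E f(V,V')|\le C_f\big(\ell_N+N^{-1/2}+|\varrho|\big).
\]
\end{lemma}

\begin{proof}
Write $h_2(x,y)=\sum_r\lambda_r\varphi_r(x)\varphi_r(y)$ in $L^2$, with centered orthonormal $\varphi_r$. Let $\zeta_1,\dots,\zeta_N$ be independent sequences, each equal either to $(\varphi_r(X_i))_r$ or to a sequence of i.i.d.\ standard normal variables. Define
\[
[\zeta_i,\zeta_j]=\sum_r\lambda_r\zeta_{ir}\zeta_{jr}\quad(i\ne j),\qquad\gamma_i^2=\sum_r\lambda_r^2\zeta_{ir}^2,
\]
where the first series converges in $L^2$. When all the sequences are of the first type, $[\zeta_i,\zeta_j]=h_2(X_i,X_j)$. We replace them by Gaussian sequences one at a time.

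The terms of $(S(s),S(s'))$ that involve $\zeta_i$ form the vector
\[
D_i=\frac2N\sum_{j\ne i}(s_is_j,\ s_i's_j')\,[\zeta_i,\zeta_j].
\]
Given the other sequences, its mean and covariance do not depend on the type of $\zeta_i$. By Taylor's theorem, the $i$th replacement changes $\E f$ by at most $C_f\E\psi(|D_i|)$, summed over the two types. By (I1), applied conditionally on $\zeta_i$ to each coordinate,
\[
\E\psi(|D_i|)\le C\Big\{\E\psi(\gamma_i/\sqrt N)+\sum_{j\ne i}\E\psi([\zeta_i,\zeta_j]/N)\Big\}.
\]

For the first type $\gamma_i=g(X_i)$, and for the Gaussian type $\E\gamma_i^4\le3$. In both cases $N\E\psi(\gamma_i/\sqrt N)\le\ell_N+CN^{-1/2}$. If $\zeta_i$ and $\zeta_j$ are both of the first type, then $N^2\E\psi([\zeta_i,\zeta_j]/N)\le\ell_N$. If one of them, say $\zeta_j$, is Gaussian, then $[\zeta_i,\zeta_j]$ has the law of $\gamma_iZ$, and
\[
\E\psi(\gamma_iZ/N)\le CN^{-1}\E\psi(\gamma_i/\sqrt N).
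\]
The total cost of the replacements is thus at most $C_f(\ell_N+N^{-1/2})$.

When all the sequences are Gaussian, put $Y_r=N^{-1/2}\sum_is_i\zeta_{ir}$ and $Y_r'=N^{-1/2}\sum_is_i'\zeta_{ir}$. Then $S(s)$ differs from $\sum_r\lambda_r(Y_r^2-1)$ by $N^{-1}\sum_{i,r}\lambda_r(\zeta_{ir}^2-1)$, which has variance $2/N$. The same holds for $s'$. We may write $Y_r'=\varrho Y_r+\sqrt{1-\varrho^2}\,Y_r''$, with $Y_r''$ independent standard normal variables. Then
\[
\E\Big\{\sum_r\lambda_r(Y_r'^2-Y_r''^2)\Big\}^2=4\varrho^2.
\]
Since $f$ is Lipschitz, the lemma follows.
\end{proof}

To prove the theorem, consider any sequence of problems satisfying \eqref{eq:S} along which $\ell_n+1/K+K/n+\eta\to0$. It is enough to show that the errors tend to zero along some subsequence. Put
\[
\tau=1+n|\theta|+(n\E h_1^2)^{1/2},\qquad R=(n-1)U_h,\qquad R_\epsilon=\frac2KQ_\epsilon(G+\eta\hat sW).
\]
Apart from the perturbation, $R_\epsilon$ is $N^{-1}\sum\epsilon_{k(i)}\epsilon_{k(j)}h(X_i,X_j)$, summed over the ordered pairs $i,j\le N$ in different blocks. The perturbation has second moment at most $2\eta^2\E h^2\le C\eta^2\tau^2$. Write $S_\epsilon$ for $S(s)$ with $s_i=\epsilon_{k(i)}$.

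\medskip
\noindent\textbf{$\bullet$ Step 1: two approximations.}
For symmetric weights $w_{ij}$ with zero diagonal, orthogonality of the Hoeffding components gives
\begin{equation}\label{eq:orth}
\E\Big\{\sum_{i,j}w_{ij}h(X_i,X_j)\Big\}^2=\theta^2\Big(\sum_{i,j}w_{ij}\Big)^2+4\,\E h_1^2\sum_i\Big(\sum_jw_{ij}\Big)^2+2\sum_{i,j}w_{ij}^2.
\end{equation}
Let $\delta_n=1/K+K/n$, so that $n-N\le m+K\le n\delta_n$.

First take the weights of $R_+-R$. They equal $1/N-1/n$ for pairs $i,j\le N$ in different blocks, and $-1/n$ for all other pairs $i\neq j$. Their total has absolute value at most $2n\delta_n$. The row sums are at most $1/K$ in absolute value for $i\le N$, and at most one for the other $n-N$ indices. Also $\sum w_{ij}^2\le C\delta_n$. Hence
\begin{equation}\label{eq:app1}
\E(R_+-R)^2\le C\tau^2(\delta_n+\eta^2)=o(\tau^2).
\end{equation}

Next take the weights of $R_\epsilon$, with $\epsilon$ uniform and independent of everything else. Their total is $mK^{-1}\sum_{k\ne l}\epsilon_k\epsilon_l$, which has second moment at most $2m^2$. Each row sum has second moment at most $1/K$. The degenerate part of $R_\epsilon$ differs from $S_\epsilon$ by the pairs within blocks, which have variance at most $2/K$. Hence
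\begin{equation}\label{eq:app2}
\E(R_\epsilon-S_\epsilon)^2\le C\tau^2(1/K+\eta^2)=o(\tau^2).
\end{equation}

\medskip
\noindent\textbf{$\bullet$ Step 2: the case $\tau\to\infty$.}
By \eqref{eq:S}, we have $n|\theta|\to\infty$ and $\tau\sim n|\theta|$. Pass to a subsequence on which $\theta$ has constant sign. By \eqref{eq:orth}, $R/(n\theta)\to1$ in probability. By \eqref{eq:app1}, \eqref{eq:app2} and $\E S_\epsilon^2\le2$, also $R_+/(n\theta)\to1$ and $R_\epsilon/(n\theta)\to0$ in probability.

If $\theta>0$, then $\E p_n\le P(R_\epsilon\ge R_+)\to0$, and $p_n^*\to0$ in probability because $\E V^2=2$. If $\theta<0$, both tend to one in the same way.

\medskip
\noindent\textbf{$\bullet$ Step 3: the case of bounded $\tau$.}
Pass to a subsequence along which $V$ converges in law, with limiting distribution function $H_\infty$. Applying (I4) to the partial sums of $V-x$ gives $\sup_xP(|V-x|\le t)\le C\sqrt t$. So $H_\infty$ is continuous, and $H\to H_\infty$ uniformly.

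Let $\epsilon,\epsilon'$ be independent and uniform. The corresponding $\varrho$ in Lemma~\ref{lem:inv} satisfies $\E\varrho^2=1/K$, and $\ell_N\le(n/N)\ell_n\to0$. By that lemma and \eqref{eq:app2}, the pair $(R_\epsilon,R_{\epsilon'})$ converges in law to two independent draws from $H_\infty$.

Let $\hat H(x)=P_\epsilon(R_\epsilon\le x)$, the probability being over $\epsilon$ alone. The convergence just shown gives $\E\hat H(x)\to H_\infty(x)$ and $\E\hat H(x)^2\to H_\infty(x)^2$. Thus $\hat H(x)\to H_\infty(x)$ in probability for each $x$. The convergence is uniform in $x$, since $\hat H$ is monotone and $H_\infty$ is continuous. Now
\[
1-\hat H(R_+)\le p_n\le1-\hat H(R_+-).
\]
Together with \eqref{eq:app1}, this shows that $p_n-\{1-H(R)\}\to0$ in probability. As $p$-values are bounded, $\E|p_n-p_n^*|\to0$.

Under the null, $\tau=1$. Apply Lemma~\ref{lem:inv} with $n$ in place of $N$, with $s$ the vector of ones, and with $s'$ alternating. It shows that $R$ converges in law to $H_\infty$. So $p_n^*$, and with it $p_n$, converges to the uniform law. Since that law is continuous, $\mathrm{err}_P(p_n)\to0$. \qed

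\subsection{Proof of Corollary~\ref{cor:power}}

Let $\mathcal T$ be the integral operator of $h$, so that $\mathcal T1=\theta+h_1$. The Cauchy--Schwarz inequality for the positive semidefinite form $\langle\mathcal T\cdot,\cdot\rangle$ gives
\[
(\E h_1^2)^2=\langle\mathcal T1,h_1\rangle^2\le\langle\mathcal T1,1\rangle\langle\mathcal Th_1,h_1\rangle\le\theta\,\max_r\lambda_r\;\E h_1^2.
\]
The last step uses that $h_1$ is centered. Therefore
\begin{equation}\label{eq:psd}
\E h_1^2\le\theta\max_r\lambda_r\le\theta\sigma,
\end{equation}
and \eqref{eq:S} holds with $M=1$. The first claim is Step 2 of the preceding proof.

For the second claim, by taking subsequences we may assume that $n\theta\to t<\infty$. By \eqref{eq:psd}, $n\E h_1^2\to0$. Lyapunov's central limit theorem shows that $V$ converges in law to $N(0,2)$. By Lemma~\ref{lem:inv}, $R$ then converges in law to $N(t,2)$. Hence $p_n^*$ has the continuous limiting distribution function $\alpha\mapsto\Phi(z_\alpha+t/\sqrt2)$. By Theorem~\ref{thm:power}, so does $p_n$. \qed

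\subsection{Proof of Theorems~\ref{thm:lower} and~\ref{thm:iff}}

Both lower bounds come from one family of distributions. Let $\Sigma$ be diagonal and positive definite, with last entry $v$, and let $e$ be the last coordinate vector. For $\kappa>0$ and $0\le\nu\le1$, let $P_\nu$ be the law of
\[
X=X^0+\kappa\sqrt{nv}\,(\nu/n-B)\,e,
\]
where $X^0\sim N(0,\Sigma)$ and $B\sim\mathrm{Bernoulli}(\nu/n)$ are independent. This law has mean zero and a density. Since $\E|B-\nu/n|^q\le\nu/n$,
\begin{equation}\label{eq:jump}
\E|X-X^0|^q\le(\kappa\sqrt v)^q\,n^{q/2-1}\nu.
\end{equation}

\begin{lemma}\label{lem:low}
Let $\phi$ be any test based on $n\ge2$ observations, and let $\pi(\delta)$ be its rejection probability under $N(\delta\sqrt{v/n}\,e,\Sigma)$. Suppose that $\pi''(0)\ge\gamma\in(0,1]$, and take $\kappa=32/\gamma$. Then for $0<\nu_0\le\gamma^2/256$ and every $\alpha$,
\[
\max_{\nu\in\{0,\,\nu_0/2,\,\nu_0\}}|\E_{P_\nu}\phi-\alpha|\ge16\,\nu_0^2/\gamma.
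\]
\end{lemma}

\begin{proof}
Let $\pi_k(\delta)$ be the rejection probability when the data are drawn from $N(\delta\sqrt{v/n}\,e,\Sigma)$ and $k$ observations, chosen at random, are then shifted by $-\kappa\sqrt{nv}\,e$. Thus $\pi_0=\pi$. After the data are standardized, $\delta$ acts as a shift along a unit vector. So (I5) gives $|\pi_k'|\le1$, $|\pi_k''|\le2$ and $|\pi_k'''|\le3$.

Let $w_k(\nu)$ be the $\mathrm{Binomial}(n,\nu/n)$ probabilities. They satisfy $1-w_0\le\nu$, $\sum_k|w_k'|\le2$ and $\sum_k|w_k''|\le4$. The rejection probability under $P_\nu$ is $\Pi(\nu)=\sum_kw_k(\nu)\pi_k(\kappa\nu)$. For $0\le\nu\le\nu_0$,
\begin{align*}
\Pi''(\nu)&=\kappa^2\sum_kw_k\pi_k''+2\kappa\sum_kw_k'\pi_k'+\sum_kw_k''\pi_k\\
&\ge\kappa^2(\gamma-3\kappa\nu-4\nu)-4\kappa-4\\
&\ge\kappa^2\gamma/2-4\kappa-4\ \ge\ 8\kappa\ =\ 256/\gamma.
\end{align*}
Hence $\Pi(0)-2\Pi(\nu_0/2)+\Pi(\nu_0)\ge64\nu_0^2/\gamma$. The left side is at most four times the maximum in the statement.
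\end{proof}

\noindent\textbf{$\bullet$ Theorem~\ref{thm:lower}.}
Take $d=1$, $v=1$ and $\nu_0=Ln^{1-q/2}/(3000\,\kappa^q)$. Since $L\le n^{q/2-1}$, we have $\nu_0\le\gamma^2/256$. For $\nu\le\nu_0$, the bound \eqref{eq:jump} and $L\ge2$ give
\[
(\E|X|^q)^{1/q}\le(\E|Z|^3)^{1/3}+(L/3000)^{1/q}\le1.17+0.07\,L^{1/q}\le L^{1/q}.
\]
Also $\E X^2\ge1$. So the three distributions in Lemma~\ref{lem:low} satisfy the moment condition. Finally, $16\nu_0^2/\gamma\ge c\gamma^5L^2n^{2-q}$. \qed

\medskip
\noindent\textbf{$\bullet$ Theorem~\ref{thm:iff}, sufficiency.}
Let $\omega_n\to\infty$. Choose integers $K\to\infty$ such that, for large $n$, $K\le\sqrt n$ and $CK^{12}\le\omega_n$, where $C$ is the constant in Theorem~\ref{thm:null}. Put $\eta=1/K$. Theorem~\ref{thm:null} gives the error bound. Theorem~\ref{thm:power} and \eqref{eq:psd} give efficiency.

\medskip
\noindent\textbf{$\bullet$ Theorem~\ref{thm:iff}, necessity.}
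Let $\tilde p_n$ be efficient. Take $h(x,y)=x^\top y$ on $\R^2$ and $\Sigma=\mathrm{diag}(1,v)$, with $v\in(0,1)$ fixed. Consider the test $\ind\{\tilde p_n\le\alpha_v\}$ at the level $\alpha_v=P(Z_1^2+vZ_2^2>v)$. Let $\pi^{(n)}(\delta)$ be its power under $N(\delta\sqrt{v/n}\,e,\Sigma)$.

Under this law $\ell_n\to0$, and $(n-1)U_h$ converges in law to $Z_1^2+v(Z_2+\delta)^2-(1+v)$. The limit law of $p_n^*$ is therefore continuous, and efficiency gives
\[
\pi^{(n)}(\delta)\to\pi^{(\infty)}(\delta)=P\{Z_1^2+v(Z_2+\delta)^2>v\}\qquad\text{for every }\delta.
\]
Differentiating the Gaussian density twice, we find an absolute constant $c_1\in(0,1]$ such that
\[
(\pi^{(\infty)})''(0)=\E\big[(1-Z_2^2)\,\ind\{Z_1^2\le v(1-Z_2^2)\}\big]\ge2c_1\sqrt v.
\]
The inequality \eqref{eq:curv} holds for each $\pi^{(n)}$ and for $\pi^{(\infty)}$. Hence $(\pi^{(n)})''(0)\ge c_1\sqrt v$ for all large $n$.

Apply Lemma~\ref{lem:low} with $\gamma=c_1\sqrt v$ and $\nu_0=n^{1-q/2}$, which is allowed for large $n$. Now $\kappa\sqrt v=32/c_1$, so \eqref{eq:jump} bounds $\E|X|^q$ by an absolute constant for all $\nu\le\nu_0$. The first coordinate has variance one, so $\sigma\ge1$. Since $\E g^q\le\E|h|^q\le(\E|X|^q)^2$, each of the three null distributions has $\beta_{n,q}\le Cn^{2-q}$, with $C$ independent of $v$. By the lemma, one of them has
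\[
\mathrm{err}_P(\tilde p_n)\ge\frac{16\,n^{2-q}}{c_1\sqrt v}.
\]
It follows that $\liminf_n\omega_n\ge c/\sqrt v$. Letting $v\to0$ shows that $\omega_n\to\infty$. \qed

\begin{thebibliography}{99}\small

\bibitem{BS} Bahadur, R. R. and Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. \emph{Ann. Math. Statist.} 27, 1115--1122.

\bibitem{BG} Bentkus, V. and G\"otze, F. (1999). Optimal bounds in non-Gaussian limit theorems for U-statistics. \emph{Ann. Probab.} 27, 454--521.

\bibitem{Burkholder} Burkholder, D. L. (1973). Distribution function inequalities for martingales. \emph{Ann. Probab.} 1, 19--42.

\bibitem{CRS} Canay, I. A., Romano, J. P. and Shaikh, A. M. (2017). Randomization tests under an approximate symmetry assumption. \emph{Econometrica} 85, 1013--1030.

\bibitem{CW} Carbery, A. and Wright, J. (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} 8, 233--248.

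\bibitem{CD} Chakraborty, N. and Das, S. (2026). Berry--Esseen bounds and bootstrap approximations for the Hilbert-space norm of U-statistics. arXiv:2608.25463.

\bibitem{CR} Chatterjee, A. and Ramdas, A. (2025). A martingale kernel two-sample test. arXiv:2510.11853.

\bibitem{DM} Dehling, H. and Mikosch, T. (1994). Random quadratic forms and the bootstrap for U-statistics. \emph{J. Multivariate Anal.} 51, 392--413.

\bibitem{GS} Guo, F. R. and Shah, R. D. (2025). Rank-transformed subsampling: inference for multiple data splitting and exchangeable $p$-values. \emph{J. R. Stat. Soc. Ser. B} 87, 256--286.

\bibitem{Hall} Hall, P. (1988). On symmetric bootstrap confidence intervals. \emph{J. R. Stat. Soc. Ser. B} 50, 35--45.

\bibitem{Hartigan} Hartigan, J. A. (1969). Using subsample values as typical values. \emph{J. Amer. Statist. Assoc.} 64, 1303--1317.

\bibitem{Hoeffding} Hoeffding, W. (1952). The large-sample power of tests based on permutations of observations. \emph{Ann. Math. Statist.} 23, 169--192.

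\bibitem{Huang} Huang, K. H., Liu, X., Duncan, A. B. and Gandy, A. (2023). A high-dimensional convergence theorem for U-statistics with applications to kernel-based testing. \emph{Conference on Learning Theory}.

\bibitem{KR} Kim, I. and Ramdas, A. (2024). Dimension-agnostic inference using cross U-statistics. \emph{Bernoulli} 30, 683--711. Theorem numbers refer to arXiv:2011.05068.

\bibitem{LT} Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

\bibitem{LCH} Li, W., Cai, L. and Hu, Q. (2026). Martingalized U-statistics-based sequential inference: a blessing of degeneracy. arXiv:2611.00753.

\bibitem{Rotar} Rotar', V. I. (1979). Limit theorems for polylinear forms. \emph{J. Multivariate Anal.} 9, 511--530.

\bibitem{SKR} Shekhar, S., Kim, I. and Ramdas, A. (2022). A permutation-free kernel two-sample test. \emph{Advances in Neural Information Processing Systems} 35.

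\bibitem{vBE} von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36, 299--303.

\bibitem{WX19} Wang, R. and Xu, X. (2019). A feasible high dimensional randomization test for the mean vector. \emph{J. Statist. Plann. Inference} 199, 160--178.

\bibitem{WX22} Wang, R. and Xu, W. (2022). An approximate randomization test for the high-dimensional two-sample Behrens--Fisher problem under arbitrary covariances. \emph{Biometrika} 109, 1117--1132.

\end{thebibliography}

\end{document}
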